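# Damage spreading and Lyapunov exponents in a finite mean-field glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lyapunov exponents of the spherical $p$-spin glass under Langevin dynamics, taking the long-time limit before the thermodynamic limit. Let $\lambda_*(T)$ be the growth rate of the linearised damage spreading (DS) equation of mode-coupling theory. We prove, for every $p\ge3$ and every temperature, that an extensive number of exponents accumulate at $\lambda_*$, and that the positive part of the largest one converges to $\max(\lambda_*,0)$. This establishes a connection conjectured by Ritort. When $\lambda_*>0$, two copies of a large finite system driven by the same noise keep a macroscopic time-averaged damage forever, contrary to the expectation that finite systems heal. Chaos disappears again at low temperature.

## Introduction

A long tradition explains the behaviour of glasses through the shape of their energy landscape [1]. Damage spreading is a dynamical probe of this shape. Two copies of a system are driven by the same thermal noise, and one asks whether they merge.

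Heerema and Ritort [2] derived the DS equations of the spherical $p$-spin model. They found a transition at a temperature $T_0$ well above the mode-coupling temperature $T_c$, with the estimate $\sqrt{(p-2)/2}\le T_0\le\sqrt{p/2}$. Biroli [3] related it to the local properties of the landscape. Ritort [4] proposed that $T_0$ is the point where the largest Lyapunov exponent vanishes, and left the connection open.

The difficulty is the order of limits. Mode-coupling theory sends $N\to\infty$ at fixed time, whereas a Lyapunov exponent sends $t\to\infty$ at fixed $N$. It was argued in [2] that the two orders disagree, and that a finite system always heals. Two-replica calculations of the largest exponent go back to Sompolinsky, Crisanti and Sommers [5], and have been developed for random Gaussian forces by Fournier and Urbani [6]. They take $N\to\infty$ first. Whole spectra of random neural networks have recently been computed by mean-field methods [7, 8], and [7] states an exchange of limits as its main assumption.

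Here we prove the connection for the $p$-spin model with $t\to\infty$ taken first, in the liquid and in the glass. We first define the exponents and state the results. We then describe the Hessian along a trajectory, bound the exponents from below and from above, and discuss their dependence on temperature.

## 1. Why Lyapunov exponents?

We divide the spins by $\sqrt N$, so that a configuration $x$ is a unit vector of $\mathbb R^N$. The energy is $\mathcal V=-Nu$, where

$$u(x)=(2N)^{-1/2}\sum_{i_1,\dots,i_p}g_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},\qquad p\ge3,$$

and the couplings are independent standard Gaussians. This is the usual isotropic form of the model, with covariance $\nu(x\cdot y)/N$ and $\nu(q)=q^p/2$. We write $\partial$ for Euclidean derivatives and $\nabla$ for covariant derivatives on the sphere.

Put $\theta=T/N$ and $T_N=(N-1)\theta$. When the Lagrange multiplier enforces the constraint exactly, the Langevin equation has the Itô form

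$$dx=[\partial u-(pu+T_N)x]\,dt+\sqrt{2\theta}\,(I-xx^T)\,dB.\tag{1}$$

It is reversible for the Gibbs measure $\propto e^{u/\theta}$. We denote the Gibbs average by $\langle\cdot\rangle$, and the noise average starting from $x$ by $\mathbb E_x$. The damage between two solutions with the same $B$ is $D(t)=(1-x_t\cdot y_t)/2$.

A small damage is propagated by the Jacobian $M_t$ of the map $x_0\mapsto x_t$. The vector $z=M_tv$ obeys

$$dz=A(x)z\,dt-\sqrt{2\theta}\,[z(x\cdot dB)+x(z\cdot dB)],\qquad A=\partial^2u-p\,x(\partial u)^T-(pu+T_N)I.\tag{2}$$

Let $\mathsf s_k$ denote the $k$-th largest singular value. By Oseledets' theorem [9] the exponents

$$\lambda_k=\lim_{t\to\infty}t^{-1}\log\mathsf s_k(M_t),\qquad 1\le k\le N-1,$$

exist and depend only on $T$ and the couplings. The exponent of [4] refers to a squared distance and equals $2\lambda_1$.

**Conventions.** The constants $\kappa,c>0$ depend only on $p$ and $T$, and $\kappa_t$ also on $t$. None depends on $N$, and they may change from line to line. We write $\|\cdot\|$ for the operator norm and $\mathrm{tr}=N^{-1}\mathrm{Tr}$. By the standard net bound on the norm of a Gaussian tensor, with probability tending to one, $u$ and its first four derivatives are bounded by $\kappa$ on the unit ball, as multilinear forms. We always work on this event. A property holds for *typical* $x$ if the Gibbs weight of the exceptions tends to zero in probability.

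Two modifications of $M_t$ are useful. The first is defined by $\dot Y=A(x_t)Y$ and $Y_0=I$. The second is $W_t=e^{\sqrt{2\theta}\,b_t}M_t$, where $b_t=\int_0^tx\cdot dB$ is a scalar Brownian motion. It has the same exponents as $M_t$. The covariant Stratonovich form of (2) has right-hand side $\nabla^2u\,z\,dt-\sqrt{2\theta}\,z\,(x\circ dB)$, and $\sqrt{2\theta}\int_0^tx\circ dB=\sqrt{2\theta}\,b_t+T_Nt$. So, in a frame parallel along the path,

$$\dot W=-\mathcal H(x_t)W,\qquad \mathcal H=T_N-\nabla^2u .\tag{3}$$

The singular values of $Y_t$ and $W_t$ lie in $[e^{-\kappa t},e^{\kappa t}]$.

The derivatives of the noise matrix in (1) have Hilbert–Schmidt norm $O(N^{-1/2})$. Gronwall's lemma therefore gives two facts. First, the first two derivatives of $x_t$ and $b_t$ with respect to $x_0$, in fixed unit directions, have all moments bounded uniformly in $N$. We call these the *derivative bounds*. Second, for every unit tangent vector $v$,

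$$\mathbb E_x|(M_t-Y_t)v|^2+\mathbb E_x|(W_t-Y_t)v|^2\le\kappa_t/N.\tag{4}$$

For a 1-Lipschitz function $f$ we also have

$$\mathrm{Var}_xf(x_t)\le\kappa_t/N,\qquad \langle\mathbb E_x[f(x_t)-f(x)]^2\rangle\le2t\theta.\tag{5}$$

The first bound is the Itô isometry combined with the derivative bounds. The second follows from reversibility.

Finally, for a $k$-dimensional tangent space $E$ at $x$, let $\mathrm{vol}(W_t|E)$ be the factor by which $W_t$ expands volumes in $E$. Set $\Gamma_t(x,E)=k^{-1}\mathbb E_x\log\mathrm{vol}(W_t|E)$ and $\bar\lambda_k=(\lambda_1+\dots+\lambda_k)/k$. Then, for every $t>0$,

$$\langle\min_E\Gamma_t\rangle\ \le\ t\,\bar\lambda_k\ \le\ \langle\max_E\Gamma_t\rangle.\tag{6}$$

Indeed, the logarithmic volume of a uniformly chosen $E$ grows at the rate $k\bar\lambda_k$. Cut time into blocks of length $t$, condition on the past at the start of each block, and use stationarity.

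Inequality (6) involves only a finite time. Its cost is that we must control the best and the worst subspaces, which may depend on the couplings in any way.

## 2. DS in mode-coupling theory and at finite $N$

The Crisanti–Sommers formula [10] expresses $F(\beta)=\lim N^{-1}\log\int e^{N\beta u}$, with the normalised measure on the sphere, as an infimum of affine functions of $\beta^2$. Thus $F$ is concave in $\beta^2$ and convex in $\beta$, so it is continuously differentiable. It follows that $u$ concentrates at $F'(1/T)$ under the Gibbs measure, and

$$pu+T_N\to\mu:=T+pF'(1/T).\tag{7}$$

Let $T_c^2=\max_{0<q<1}(1-q)\nu'(q)/q$. For $T\ge T_c$ the formula gives $F=\beta^2/4$, and so $\mu=T+p/2T$.

The equilibrium correlation and response functions are defined by [11]

$$\dot C=-TR,\qquad \dot R+\mu R=\int_0^tK(t-s)R(t-s)R(s)\,ds,\qquad K(t)=\nu''(C(|t|)),\tag{8}$$

with $C(0)=R(0)=1$. With these functions inserted, the equation of [2, 4] for the overlap of the two copies reads, for $t>s$,

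$$(\partial_t+\mu)Q(t,s)=\int_0^sR(s-s')\,\nu'(Q(t,s'))\,ds'+\int_0^tR(t-t')K(t-t')Q(t',s)\,dt'.$$

We linearise at $Q=C$ and normalise the symmetric variation $Z$ by $Z(0,0)=1$. In integral form,

$$Z(t,s)=R(t)R(s)+\int_0^t\!\!\int_0^sR(t-t')R(s-s')K(t'-s')Z(t',s')\,ds'dt'.\tag{9}$$

The mode-coupling growth rate of a small damage is

$$\lambda_*(T)=\lim_{t\to\infty}\frac1{2t}\log Z(t,t).$$

We show below that this limit exists. Our results are the following.

**Theorem.** *Fix $p\ge3$, $T>0$ and $\epsilon>0$. Statements* (i)–(iii) *hold with probability tending to one over the couplings as $N\to\infty$.*

- **(i) The edge of the Lyapunov spectrum is $\lambda_*$.** *There are $k_0$ and $\alpha_0>0$, independent of $N$, such that $|\lambda_k-\lambda_*|\le\epsilon$ for all $k_0\le k\le\alpha_0N$.*

- **(ii) DS measures the largest exponent.** *We have*
$$\lambda_*-\epsilon\le\lambda_1\le\max(\lambda_*,0)+\epsilon.$$
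*In particular $\lambda_1\to\lambda_*$ in probability whenever $\lambda_*\ge0$.*

- **(iii) Finite systems do not heal.** *If $\lambda_*>0$, there is $d=d(p,T)>0$ such that, for every pair $x_0\ne y_0$, almost surely*
$$\liminf_{t\to\infty}\frac1t\int_0^tD(s)\,ds\ge d.$$

- **(iv) Chaos is confined to intermediate temperatures.** *The function $\lambda_*(T)$ is continuous. It is positive on the non-empty interval $T_c<T<\sqrt{(p-2)/2}$. It is negative for all sufficiently large $T$ and for all sufficiently small $T$.*

## 3. The Hessian along a trajectory

A semicircular family $(h_a)$ is a family of self-adjoint operators, with a trace $\varphi$, whose moments are sums over non-crossing pairings of the covariances $\varphi(h_ah_b)$. A polynomial in independent GOE matrices converges, in normalised trace and in operator norm, to the same polynomial in a semicircular family with identity covariance [12].

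We need a version which is uniform over configurations. The use of concentration for this purpose follows Subag [13].

**Lemma 1.** *Fix a non-commutative polynomial $\mathcal P$ in $n$ variables and $\eta>0$. There is $r$, independent of $N$, such that the following holds with probability tending to one. For all unit vectors $x^1,\dots,x^n$, put $H_a=\partial^2u(x^a)$ and $\varphi(h_ah_b)=\nu''(x^a\cdot x^b)$. Then*

$$|\mathrm{tr}\,\mathcal P(H)-\varphi(\mathcal P(h))|\le\eta,\qquad \mathsf s_r(\mathcal P(H))\le\|\mathcal P(h)\|+\eta.$$

*Moreover, uniformly over unit vectors $v\perp x$, the spectral distribution of $\partial^3u(x)[v,\cdot,\cdot]$ converges in probability to the semicircle law of variance $\nu'''(1)>0$.*

*Proof.* Fix the points and compress the $H_a$ to a subspace of codimension $n$ orthogonal to them. This changes $\mathcal P(H)$ by a matrix of bounded rank and norm. The compressed entries have covariance $\nu''(x^a\cdot x^b)(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})/N$. The compressions are therefore linear combinations of independent GOE matrices, and [12] applies. The convergence is uniform because the coefficients range over a compact set.

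On the set where all $\|H_a\|\le\kappa$, consider the normalised trace of $\mathcal P$ and the mean of its $r$ largest singular values. As functions of the GOE entries they have Lipschitz constants $O(N^{-1/2})$ and $O(r^{-1/2})$. Extend them with the same constants and apply Gaussian concentration. On that set, a deviation $\eta/2$ of the trace, or an excess $\eta/2$ of the mean over $\|\mathcal P(h)\|$, has probability at most $e^{-c'N^2}$ or $e^{-c'rN}$ respectively. Here $c'$ does not depend on $r$.

A net of fixed small mesh for the $n$ points has $e^{O(N)}$ elements. A union bound therefore succeeds when $r$ is large, and the bound on $\partial^3u$ extends the estimates to all points.

For the last assertion, compress to $\{x,v\}^\perp$. This gives a GOE matrix with off-diagonal variance $\nu'''(1)/N$, and the same argument applies to each of its moments. ∎

Rigorous derivations of the mode-coupling equations are given in [14]. We include a short one which covers equilibrium at every temperature.

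**Lemma 2.** *The system (8) has a unique solution, and $C$ is positive, non-increasing and log-convex. If $x_0$ has the Gibbs distribution, then $x_t\cdot x_s\to C(|t-s|)$ in probability.*

*Proof.* Put $C_x(t)=\mathbb E_x\,x_t\cdot x$. It is Lipschitz in $x$ by the derivative bounds, so (5) gives $x_{s+t}\cdot x_s-C_{x_0}(t)\to0$. Let $R_x$ solve the second equation of (8) with $K=\nu''(C_x)$. It is also Lipschitz in $x$.

Expand $Y_t$ in its time-ordered series and apply (7) and Lemma 1 to each term. The rank-one part of $A$ does not contribute to normalised traces. The resulting sum over non-crossing pairings obeys the equation for $R_x$, as one sees by singling out the partner of the latest time. Hence $\mathrm{tr}\,Y_t-R_{x_0}(t)\to0$.

Let $f$ be bounded and Lipschitz, uniformly in $N$. Integration by parts and (4) give

$$\langle f\,\dot C_x(s)\rangle=-\theta\sum_i\langle\nabla(fx_i)\cdot\nabla\mathbb E_x(x_s)_i\rangle=-T\langle f\,\mathbb E_x\mathrm{tr}\,M_s\rangle+O(1/N)=-T\langle fR_x(s)\rangle+o(1).$$

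Choose $f(x)=C_x(t)-1+T\int_0^tR_x$ and integrate over $s\in[0,t]$. We obtain $\langle f^2\rangle\to0$.

The functions $C_x$ are equicontinuous in time, and we have shown that every limit point of $C_{x_0}$ solves (8). The solution is unique by Gronwall's lemma. Finally, reversibility makes $\langle C_x(t)\rangle$ a mixture of non-increasing exponentials, which gives the stated properties of $C$. ∎

Let $h(t)$ be a semicircular process with covariance $K(t-s)$. Define $m_t$ by $\dot m=(h(t)-\mu)m$ and $m_0=1$, and write $Z_t=Z(t,t)$.

**Lemma 3.** *We have $Z(t,s)=\varphi(m_t^*m_s)$. The limit $\lambda_*$ exists and, with $\kappa$ depending only on $p$,*

$$Z_t\le e^{2\lambda_*t}\le\|m_t\|^2\le\kappa(1+t)^3Z_t.\tag{10}$$

*Proof.* Expand both factors of $\varphi(m_t^*m_s)$. The pairings which do not join them sum to $R(t)R(s)$. In any other pairing, let $(t',s')$ be the innermost pair which joins them. The later times contribute $R(t-t')R(s-s')$, and the earlier times contribute $\varphi(m_{t'}^*m_{s'})$. This is the Volterra equation (9), whose solution is unique.

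The Haagerup–Bożejko inequality [15] states that $\|X\|\le(j+1)\|X\|_2$ for a Wick polynomial of degree $j$ in a semicircular family, where $\|X\|_2^2=\varphi(X^*X)$. Different degrees are orthogonal, so $\|X\|\le(n+1)^{3/2}\|X\|_2$ for every $X$ of degree at most $n$.

Put $\kappa_0=\|h(t)\|=\sqrt{2p(p-1)}$. The $j$-th term of the series for $e^{\mu t}m_t$ has norm at most $(\kappa_0t)^j/j!$. Truncation at a degree of order $1+t$ thus leaves a remainder of norm at most $e^{-\kappa_0t}\le\|e^{\mu t}m_t\|_2$. This proves the last inequality of (10).

By stationarity, $\|m_{t+s}\|\le\|m_t\|\|m_s\|$. Since $K\ge0$, we also have $Z_{t+s}\ge Z_tZ_s$, by keeping only the pairings in which the times later than $t$ are paired among themselves. Fekete's lemma and $Z_t\le\|m_t\|^2$ give the rest. ∎

Define the tensor field $\Phi_t(x)=\mathbb E_xW_t^TW_t$.

**Lemma 4.** (a) *Let $t$ be large, $\alpha=t^{-4}$, and $x_0$ Gibbs distributed. Then $\mathsf s_{\lceil\alpha N\rceil}(Y_t)^2\ge Z_t/3$ with probability tending to one.*

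(b) *For every $t$ and typical $x$,*

$$\Phi_t(x)\le3\|m_t\|^2I+\Theta(x),\qquad \Theta\ge0,\quad\mathrm{Tr}\,\Theta\le\kappa_t.\tag{11}$$

*Proof.* (a) Lemmas 1–3 give $\mathrm{tr}\,Y_t^TY_t\to Z_t$ and

$$\mathrm{tr}(Y_t^TY_t)^2\to\varphi((m_t^*m_t)^2)\le\kappa(1+t)^3Z_t^2.$$

By the Paley–Zygmund inequality, a fraction at least $c(1+t)^{-3}$ of the squared singular values exceed $Z_t/3$.

(b) Consider the ordered product $\mathcal P=e^{-\mu t}\prod_{j<n}[I+(t/n)\,\partial^2u(x_{jt/n})]$. By (7) and Lemma 2, with probability tending to one, $Y_t-\mathcal P$ is a matrix of rank at most $n$ plus a matrix of norm at most $\kappa_tn^{-1/2}$. The corresponding semicircular product is within $\kappa_tn^{-1/2}$ of $m_t$.

Fix $n$ large and apply Lemma 1. Then $Y_t$ is a matrix of norm at most $1.1\|m_t\|$ plus a matrix of bounded rank and norm. Summing (4) over a basis shows that $W_t-Y_t$ has bounded mean square Hilbert–Schmidt norm on the tangent space.

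So $W_t=W'+W''$, where $\mathbb E_x\mathrm{Tr}\,W''^TW''\le\kappa_t$, and $\|W'\|\le1.1\|m_t\|$ outside an event of vanishing probability. On that event we take $W'=W_t$, whose norm is at most $e^{\kappa t}$. Now use $W^TW\le2W'^TW'+2W''^TW''$. ∎

## 4. How the noise spreads the damage

Lemma 4(a) supplies many directions which expand at the rate $\lambda_*$. We must show that no perturbation can avoid them. That randomness prevents such alignments is an idea familiar from the stability theory of Lyapunov exponents [16]. Here the couplings are frozen, and we extract the randomness from the Brownian bridge between two nearby times.

**Lemma 5.** *Let $\alpha$ be small and $\delta=\alpha^4$. There is $\alpha_0>0$ such that the following holds with probability tending to one over the couplings. Take any $x$, any tangent space $E$ at $x$ of dimension at most $\alpha_0N$, and any measurable family $\Pi(y)$ of orthogonal projections of $\mathbb R^N$ of rank at least $\alpha N$. Then*

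$$\mathbb P_x\Big(\min_{v\in E,\,|v|=1}|\Pi(x_\delta)Y_\delta v|<\alpha^8\Big)\le\kappa\alpha^3.$$

*Proof. The bridge.* Let $\zeta$ be the component of $\int_0^\delta x_s\,ds$ orthogonal to $x$ and $x_\delta$. With probability $1-o(1)$, uniformly in $x$, we have $x_s=x+\sqrt{2\theta}B_s+O(\delta)$ and $|x_s-x|\le\kappa\sqrt\delta$ for all $s\le\delta$. Then

$$\int_0^\delta x_s\,ds-\frac\delta2(x+x_\delta)=\sqrt{2\theta}\int_0^\delta\Big(B_s-\frac s\delta B_\delta\Big)ds+O(\delta^2).$$

The Gaussian vector on the right has length tending to $\sqrt{T\delta^3/6}$. It is asymptotically orthogonal to $x$ and $B_\delta$. The plane of these two vectors is within an angle $O(\sqrt\delta)$ of the plane of $x$ and $x_\delta$. Hence $|\zeta|\ge c\delta^{3/2}$ with probability $1-o(1)$.

*The expansion.* On the same event, uniformly over unit vectors $v$,

$$Y_\delta v=v+\delta A(x)v+G_v\int_0^\delta(x_s-x)\,ds+O(\delta^2),$$

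where $G_v$ is the derivative of $A(x)v$ with respect to $x$:

$$G_v=\partial^3u[v,\cdot,\cdot]-p(\partial u\cdot v)I-p\,x(\partial^2u\,v)^T-p\,v(\partial u)^T.$$

Let $\Pi'$ project on those vectors in the range of $\Pi(x_\delta)$ which are orthogonal to $v$, $A(x)v$, $G_vx$ and $G_vx_\delta$ for all $v\in E$. Its rank is at least $(\alpha-4\alpha_0)N$, and it depends on the path only through $x_\delta$. We obtain

$$|\Pi(x_\delta)Y_\delta v|\ge|\Pi'G_v\zeta|-\kappa\delta^2.\tag{12}$$

The semicircle density is bounded. By Lemma 1, at most $\alpha N/8$ singular values of $G_v$ are therefore smaller than $c\alpha$. For small $\alpha_0$, the restriction of $\Pi'G_v$ to $\{x,x_\delta\}^\perp$ then has at least $\alpha N/2$ singular values larger than $c\alpha$.

*The free motion.* Let $\mathbb P^0$ be the law of the path when the force in (1) is removed, keeping the same $G_v$ and $\Pi'$. Under $\mathbb P^0$, given $x_\delta$, the vector $\zeta$ is isotropic in $\{x,x_\delta\}^\perp$. A uniform unit vector has squared projection smaller than $\alpha/8$ on a given subspace of dimension $\alpha N/2$ with probability at most $e^{-c\alpha N}$.

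We apply this to each $v$ in a net of mesh $c\alpha^{3/2}$ on the unit sphere of $E$. The net has at most $(\kappa\alpha^{-3/2})^{\alpha_0N}$ points, and $G_v$ is linear in $v$ with norm at most $\kappa|v|$. For small $\alpha_0$, the event

$$\mathcal B=\big\{\min_v|\Pi'G_v\zeta|<c\alpha^{3/2}|\zeta|\big\}$$

thus satisfies $\mathbb P^0(\mathcal B)\le e^{-c\alpha N}$.

*The true motion.* By Girsanov's theorem, the relative entropy of $\mathbb P_x$ with respect to $\mathbb P^0$ on $[0,\delta]$ is at most $\kappa N\delta$. The entropy inequality gives

$$\mathbb P_x(\mathcal B)\le\frac{\kappa N\delta+\log2}{c\alpha N}\le\kappa\alpha^3.$$

Outside the exceptional events, the right side of (12) is at least $c\alpha^{15/2}-\kappa\alpha^8\ge\alpha^8$. ∎

**Proof of (i) and of the lower bound in (ii).** Take $t$ large, $\alpha=t^{-4}$ and $t_1=t+\delta$. Write $Y_{t_1}=Y'Y_\delta$, where $Y'$ depends only on $x_\delta$ and on the noise after time $\delta$. Condition on that later noise. Apply Lemma 5 with $\Pi$ the projection on the $\lceil\alpha N\rceil$ leading right singular vectors of $Y'$.

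Outside an event of probability $\kappa\alpha^3$, every vector of $E$ is expanded by at least $\alpha^8\,\mathsf s_{\lceil\alpha N\rceil}(Y')$. On that event it is expanded by at least $e^{-\kappa t_1}$. By (4), replacing $Y$ by $W$ changes $k^{-1}\mathbb E_x\log\mathrm{vol}$ by at most $\kappa_tN^{-1/2}$, uniformly in $k$. Therefore

$$\min_E\Gamma_{t_1}(x,E)\ge\mathbb E_x\log\mathsf s_{\lceil\alpha N\rceil}(Y')+8\log\alpha-\kappa t\alpha^3-o(1).$$

We average over $x$ and use stationarity, Lemma 4(a) and (10). With probability tending to one,

$$\langle\min_E\Gamma_{t_1}\rangle\ge\lambda_*t_1-\kappa\log t_1\qquad\text{for all }1\le k\le\alpha_0N.\tag{13}$$

By (6), $\bar\lambda_k\ge\lambda_*-\epsilon/3$ in this range once $t$ is large. The case $k=1$ is the lower bound in (ii).

In the other direction, the arithmetic–geometric mean inequality and Jensen's inequality give

$$\Gamma_t(x,E)\le\tfrac12\log\big(k^{-1}\mathrm{Tr}\,\Phi_t(x)|_E\big).\tag{14}$$

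So (6) and (11) give $2t\bar\lambda_k\le\log(3\|m_t\|^2+\kappa_t/k)+o(1)$. Choose $t$ large using (10), and then $k_0$ large. We get $\bar\lambda_k\le\lambda_*+\epsilon/3$ for $k\ge k_0$. Since $2\bar\lambda_{2k}-\bar\lambda_k\le\lambda_k\le\bar\lambda_k$, statement (i) follows after halving $\alpha_0$. ∎

**Proof of (iii).** Let $\gamma(x)$ be the minimum of $\Gamma_{t_1}(x,E)$ over lines $E$. By (13) we can fix $t_1$ so that $\langle\gamma\rangle\ge\lambda_*t_1/2$.

Put $\rho_t=|x_t-y_t|$, so that $D=\rho^2/4$. By (1), $\log\rho_t$ is an Itô process with bounded coefficients. All positive and negative moments of $\rho_{t_1}/\rho_0$ are therefore bounded uniformly in $N$, and the same holds for $|M_{t_1}v|$ when $|v|=1$.

Let $v$ be the direction of a shortest geodesic from $x_0$ to $y_0$. By the derivative bounds, $(y_{t_1}-x_{t_1})/\rho_0$ differs from $M_{t_1}v$ by at most $\kappa_{t_1}\rho_0$ in $L^2$. Using $|\log a-\log a'|\le|a-a'|(1/a+1/a')$ and $\mathbb E\,b_{t_1}=0$, we obtain, for all distinct pairs,

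$$\mathbb E\log(\rho_{t_1}/\rho_0)\ge\gamma(x_0)-\kappa_{t_1}\rho_0.$$

Apply this at the times $s+jt_1$ and sum over $j<n$. The martingale remainder has increments of bounded variance, so it is $o(n)$ almost surely. Since $\log\rho\le\log2$,

$$\kappa_{t_1}\sum_{j<n}\rho_{s+jt_1}\ge\sum_{j<n}\gamma(x_{s+jt_1})-o(n).$$

At fixed $N$ the sampled chain has a positive transition density on a compact space. The right side is thus $n\langle\gamma\rangle+o(n)$ from every starting point. Integrating over $s\in[0,t_1]$ and using Fatou's lemma gives

$$\liminf_{t\to\infty}\frac1t\int_0^t\rho_s\,ds\ge\frac{\lambda_*t_1}{2\kappa_{t_1}}.$$

The Cauchy–Schwarz inequality gives (iii). ∎

## 5. Absence of isolated unstable directions

Statement (i) leaves room for a bounded number of exponents above $\lambda_*$. Equation (9) describes an average over directions and cannot detect them. We now show that they cannot produce chaos.

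The reason is that the force is a gradient. We use the positivity behind Witten's Laplacian on one-forms [17]. Supersymmetric structures of this kind were applied to Lyapunov exponents in [18]. The next lemma shows that the positivity extends to symmetric tensors of bounded rank, up to an error $O(1/N)$.

By (3) and the Feynman–Kac formula, $\partial_t\Phi_t=\mathcal L\Phi_t$, where

$$\mathcal LU=\theta\,\nabla_i\nabla_iU+\nabla_iu\,\nabla_iU-\mathcal HU-U\mathcal H$$

and repeated indices are summed. We write $U_+$ for the positive part of $U$.

**Lemma 6.** *Let $U$ be a smooth symmetric tensor field, and let $\chi$ be a Lipschitz function with values in $[0,1]$. Suppose that $\|U\|$, $|\nabla\chi|$ and $\|\nabla_eU\|$, for all unit $e$, are at most $\ell$, where $\ell\ge1$. Suppose that $U$ has at most $r$ positive eigenvalues wherever $\chi>0$. Then*

$$\langle\chi^2\,\mathrm{Tr}\,U_+\mathcal LU\rangle\le\kappa r^2\ell^4/N.$$

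*Proof.* For a symmetric field $\Xi$ put $S_{ijk}=\nabla_i\Xi_{jk}$ and $X_k=e^{-u/\theta}\nabla_j(e^{u/\theta}\Xi_{jk})$. On the unit sphere,

$$[\nabla_i,\nabla_j]\,\Xi_{jk}=-(N-1)\Xi_{ik}+\delta_{ik}\mathrm{Tr}\,\Xi.$$

Two integrations by parts give

$$\theta\langle|X|^2\rangle=\theta\langle S_{ijk}S_{jik}\rangle+\langle\mathrm{Tr}\,\mathcal H\Xi^2\rangle-\theta\langle(\mathrm{Tr}\,\Xi)^2\rangle.$$

Hence

$$-\langle\mathrm{Tr}\,\mathcal H\Xi^2\rangle\le\theta\langle S_{ijk}S_{jik}\rangle,\tag{15}$$

and this extends to Lipschitz $\Xi$ by approximation.

Take $\Xi=\chi\psi(U)$, where $\psi$ is smooth, vanishes on $(-\infty,0]$, and satisfies $0\le\psi'\le1$. Almost everywhere on $\{\chi=0\}$ we have $S=0$. At any other point, use an eigenbasis of $U$, and call an index *active* if its eigenvalue is positive. The entry $\nabla_i\psi(U)_{jk}$ equals $\nabla_iU_{jk}$ times a divided difference of $\psi$. This factor lies in $[0,1]$, and it vanishes when neither $j$ nor $k$ is active.

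Write $S=S'+S''$, where $S'$ collects the entries with exactly one active index and $S''$ those with at least two. The term $\nabla\chi\otimes\psi(U)$ belongs to $S''$. When two indices of $\nabla U$ are fixed, the sum of squares over the third is at most $\ell^2$. So $|S''|^2\le\kappa r^2\ell^4$.

The only non-zero entries of $S'$ are $S_{ija}=S_{iaj}$, with $a$ active and $i,j$ inactive. Therefore

$$S'_{ijk}S'_{jik}=\sum S_{ija}S_{jia}\le\sum S_{ija}^2=\tfrac12|S'|^2.$$

Exchanging the first two indices preserves the splitting. Thus (15) gives

$$-2\langle\mathrm{Tr}\,\mathcal H\Xi^2\rangle\le\theta\langle|S'|^2\rangle+\kappa\theta r^2\ell^4.\tag{16}$$

The bound on the divided differences also gives

$$\nabla(\chi^2\psi(U))\cdot\nabla U\ge\chi^2|\nabla\psi(U)|^2-2r\ell^3\ge|S'|^2-2r\ell^3.$$

Integrating by parts, we find

$$\langle\chi^2\mathrm{Tr}\,\psi(U)\mathcal LU\rangle\le-\theta\langle|S'|^2\rangle+2\theta r\ell^3-2\langle\chi^2\mathrm{Tr}\,\mathcal HU\psi(U)\rangle.$$

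Now let $\psi$ tend uniformly to the positive part, at fixed $N$. Then $\chi^2U\psi(U)-\Xi^2\to0$, so we may bound the last term by (16). The two terms in $|S'|^2$ cancel. ∎

**Proof of the upper bound in (ii).** Fix $\lambda>\max(\lambda_*,0)$ and put $\Psi_t=e^{-2\lambda t}\Phi_t$. By (10), the function $3e^{-2\lambda t}\|m_t\|^2$ has a finite supremum $n_*$, and it is smaller than $1/4$ at some time $\tau>0$.

By (11) there is $r_0$ such that $\mathsf s_{r_0}(\Psi_\tau)\le1/2$ for typical $x$. Now fix any horizon $t_2$. Since $\Psi_t$ is Lipschitz in $t$, we may apply (11) on a finite grid of times. This gives $r$ such that $\max_{t\le t_2}\mathsf s_r(\Psi_t)\le n_*+1$ for typical $x$.

The derivative bounds give $\|\nabla_e\Psi_t\|\le\kappa_t$, so both quantities are Lipschitz in $x$, uniformly in $N$. We can therefore choose a cutoff $\chi$, uniformly Lipschitz and equal to one for typical $x$, which vanishes unless

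$$\mathsf s_{r_0}(\Psi_\tau)\le1\qquad\text{and}\qquad\max_{t\le t_2}\mathsf s_r(\Psi_t)\le n_*+2.$$

Since $\Phi_s\ge e^{-2\kappa s}I$, there is a constant $\omega$ with $\omega\int_0^\tau\Psi_s\,ds\ge(n_*+2)I$ everywhere. Set

$$U_t=\Psi_t-\omega\int_0^\tau\Psi_s\,ds.$$

Then $U_0\le0$. For $t\le t_2$, the field $U_t$ has fewer than $r$ positive eigenvalues where $\chi>0$. It satisfies

$$\partial_tU_t=(\mathcal L-2\lambda)U_t+\omega(\Psi_\tau-I).$$

Where $\chi>0$, the positive part of the last term has Hilbert–Schmidt norm at most $\omega'=\omega\sqrt{r_0}\,e^{2\kappa\tau}$. Put $w(t)=\langle\chi^2\,\mathrm{Tr}(U_t)_+^2\rangle$. Lemma 6 gives

$$\tfrac12\dot w\le-2\lambda w+\omega'\sqrt w+O(1/N),\qquad w(0)=0.$$

Since $\lambda>0$, it follows that $w(t_2)\le(\omega'/2\lambda)^2+o(1)$. Consequently

$$\langle\|\Psi_{t_2}\|\rangle\le\omega''+o(1),\qquad \omega''=\omega'/2\lambda+\omega\tau e^{2\kappa\tau}.$$

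The constant $\omega''$ does not depend on $t_2$. By (6) and (14) with $k=1$,

$$\lambda_1\le\lambda+\frac{\log\omega''}{2t_2}+o(1).$$

Take $\lambda=\max(\lambda_*,0)+\epsilon/2$ and then $t_2$ large. ∎

## 6. Application to the liquid and the glass

It remains to prove (iv).

- **Continuity.** By (10), $\lambda_*$ is the limit of $(2t)^{-1}\log Z_t$, uniformly in $T$. For fixed $t$ this is continuous in $T$, because $\mu$ is.

- **High and low temperature.** Since $\|h(t)\|=\sqrt{2p(p-1)}$,
$$\lambda_*\le\sqrt{2p(p-1)}-\mu.$$
The right side is negative for large $T$. As $T\to0$, we have $\mu\to p\lim_N\max u$. For $p\ge3$ the ground state lies strictly below the threshold energy [19]. In our units this says $\lim_N\max u>\sqrt{2(p-1)/p}$. So $\lambda_*<0$ for small $T$ as well.

- **The unstable interval.** The value $\sqrt{(p-2)/2}$ is the lower estimate of [2]. It exceeds $T_c$, since $T_c^2=3/8$ for $p=3$ and $T_c^2<1$ for $p\ge4$. We verify below that it applies to the rate defined by (9).

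Let $T>T_c$ and $\Lambda=\nu'(C)$. The Laplace transform of (8) gives

$$1/\hat R=T+z(1+\hat\Lambda/T),\qquad \hat C=\hat R\,(1+\hat\Lambda/T).\tag{17}$$

Put $q=C(\infty)$, so that $\hat R(0)=(1-q)/T$. Letting $z\to0$ in (17) gives $T^2q=(1-q)\nu'(q)$, and hence $q=0$. Then $\Lambda/C\to0$ at long times, and the inequality $\hat C\le(1+\hat\Lambda/T)/T$ for $z>0$ shows that $C$ is integrable.

Extend $C$ and $\Lambda$ as even functions, and let $g(t)=\int_0^\infty R(s+|t|)R(s)\,ds$. Taking real parts in (17) on the imaginary axis gives

$$C=g*(2T\delta_0+\Lambda).\tag{18}$$

Suppose that $\lambda_*\le0$. Then $0<Z(t,s)\le1$ by (10) and the Cauchy–Schwarz inequality. For $\eta>0$, let $\phi(\tau)$ be the integral over $s$ of $e^{-\eta(t+s)}Z(t,s)$ at fixed $t-s=\tau$. By (9),

$$\phi=g_\eta+g_\eta*(K\phi),$$

where $g_\eta$ is built from $e^{-\eta t}R(t)$ in the same way as $g$ from $R$. Schur's test with the positive weight $K\phi$ gives $\int f\,(g_\eta*f)\le\int f^2/K$ for every $f\ge0$. Let $\eta\to0$ and take $f=\Lambda=KC/(p-1)$. With $\mathcal I=\int\Lambda C$ we obtain

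$$\int\Lambda\,(g*\Lambda)\le\frac{\mathcal I}{p-1}.$$

The kernel $g$ is positive definite, so (18) and the Cauchy–Schwarz inequality give

$$\mathcal I^2\le(2T+\mathcal I)\int\Lambda\,(g*\Lambda).$$

Together these imply $(p-2)\mathcal I\le2T$. On the other hand, log-convexity and $\dot C(0)=-T$ give $C\ge e^{-T|t|}$, so $\mathcal I\ge1/T$. Thus $\lambda_*\le0$ forces $T^2\ge(p-2)/2$. This completes the proof of the theorem. ∎

Let $T_0$ and $T_1$ be the supremum and the infimum of the temperatures at which $\lambda_*>0$. Then $T_0$ is the temperature at which zero damage first becomes unstable on cooling in equilibrium, and

$$0<T_1\le T_c<\sqrt{(p-2)/2}\le T_0<\infty.$$

At both $T_0$ and $T_1$ we have $\lambda_*=0$, so by (ii) the largest Lyapunov exponent tends to zero there.

## 7. Conclusions

The DS instability of mode-coupling theory is a property of the finite system at infinite time. The largest Lyapunov exponent has a positive limit exactly when the equilibrium DS equation is linearly unstable, and the two rates then coincide. The sum of the positive exponents is of order $N$ when $\lambda_*>0$, and it tends to zero when $\lambda_*<0$. In the first case the damage remains macroscopic, so the healing of finite systems anticipated in [2] does not occur. The results hold in the glass as well as in the liquid, and they imply a second temperature $T_1>0$ below which the equilibrium dynamics has no positive exponent of order one.

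Some questions remain open. When $\lambda_*<0$ we have not excluded a bounded number of exponents between $\lambda_*$ and $o(1)$, so we have not proved that finite systems heal throughout that regime. We have not shown that the chaotic temperatures form a single interval, or that $T_1$ is strictly smaller than $T_c$. It would also be interesting to extend the argument to molecular dynamics and to soft spheres, where the Hessian has no semicircular description.
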